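\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{{\mathbf A}}
\newcommand{\An}{{\mathbf A}^n}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Cn}{{\mathcal C}_n}
\newcommand{\Jn}{{\mathcal J}_n}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Triangulability and cancellation]
{Rational triangulability and cancellation along a common polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a birational cancellation theorem in characteristic zero: if
$K(t)=K'(t')$ and some element is a nonconstant polynomial both in $t$ over
$K$ and in $t'$ over $K'$, then the function fields $K$ and $K'$ are
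isomorphic. This answers Bass' Triangulability Problem in the affirmative, in
every dimension, for the connected solvable groups whose orbits exceed those
of a triangular unipotent subgroup by one dimension. In dimension five it does
so for the unipotent groups containing a homogeneous one-parameter subgroup.
We also determine all fields of invariants of rational unipotent actions with
polynomial orbits. The general case of Bass' problem is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. A
\emph{function field} is a finitely generated extension of $k$. It is
\emph{rational} if it is purely transcendental over $k$, and \emph{ruled} if
it has the form $K(t)$, where $K$ is a function field and $t$ is
transcendental over $K$.

Let $x_1,\dots,x_n$ be the coordinates on $\An$. The group
$\Aut\An$, identified with $\Aut_k k[\An]$, lies in the Cremona group
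$\Cn:=\Aut_k k(\An)$ and contains the de Jonqui\`eres group
\[
\Jn:=\{\varphi\mid \varphi(x_i)\in k^\times x_i+k[x_1,\dots,x_{i-1}]
\ \text{for all }i\}.
\]
A subgroup $G$ of $\Cn$ is \emph{rationally triangulable} if there are
generators $y_1,\dots,y_n$ of $k(\An)$ such that all the fields
$k(y_1,\dots,y_i)$ are $G$-stable. For an algebraic subgroup $G$ we put
\[
r(G):=n-\trdeg_k k(\An)^G;
\]
this is the dimension of its general orbits. Having found a unipotent subgroup
of $\Aut\A^3$ that cannot be conjugated into ${\mathcal J}_3$, Bass posed the
following question.

\medskip

\noindent{\bf Bass' Triangulability Problem} (\cite[Question 4]{B84}){\bf.}
Is every unipotent algebraic subgroup of $\Aut\An$ rationally triangulable?

\medskip

By Popov's criterion \cite[Thm.\,3]{P17}, a connected solvable affine
algebraic subgroup $G$ of $\Cn$ is rationally triangulable if and only if the
field $K=k(\An)^G$ is rational. Since $k(\An)$ is purely transcendental over
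$K$, this is a problem of birational cancellation. Such cancellation is false
in general \cite{BCSS}, \cite{SB04}; for recent examples see \cite{TZ26},
\cite{GX26}. The answer to Bass' question is affirmative if
$\trdeg_kK\leqslant2$ \cite[Cor.\,1]{P17}. For the additive group
$G=k^+\subset\Aut\An$, Deveney and Finston proved that $K$ is ruled, and hence
rational for $n=4$ \cite{DF94}.

We do not solve the problem in general. We prove that one variable can be
cancelled under a weak polynomiality assumption, apply this to groups of
arbitrary dimension, and show that polynomiality alone never allows one to
cancel more.

\begin{theorem}[{\rm Cancellation along a common polynomial}]\label{canc}
Let $K$ and $K'$ be function fields contained in a field
\[
L=K(t)=K'(t'),
\]
where $t$ is transcendental over $K$ and $t'$ is transcendental over $K'$. If
the sets $K[t]\setminus K$ and $K'[t']\setminus K'$ have a common element,
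then $K$ and $K'$ are isomorphic over $k$.
\end{theorem}

The proof uses the specialization of birational types of Kontsevich and
Tschinkel \cite{KT19}, which refines the work of Nicaise and Shinder
\cite{NS19}, and the toroidalization theorem of Abramovich and Karu
\cite{AK00}. We show that, for every $f\in K[t]\setminus K$, the birational
type of the generic fiber of $f$ specializes at $f=\infty$ exactly to that
of~$K$.

\begin{theorem}[{\rm One step beyond a triangular group}]\label{step}
Let $G$ be a connected solvable affine algebraic subgroup of $\Aut\An$ and let
$H$ be a closed unipotent subgroup of $G$ with $r(H)\geqslant r(G)-1$. Then
$G$ is rationally triangulable in each of the following cases:
\begin{enumerate}[\hskip 4.2mm\rm(i)]
\item $H$ is conjugate in $\Aut\An$ to a subgroup of $\Jn$;
\item $G$ is unipotent and $k(\An)^H$ is generated over $k$ by algebraically
independent polynomials.
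\end{enumerate}
\end{theorem}

The simplest instance is that of trivial $H$.

\begin{corollary}[{\rm One-dimensional orbits}]\label{one}
A connected solvable affine algebraic subgroup $G$ of $\Aut\An$ is rationally
triangulable if $r(G)\leqslant1$ or if $n\leqslant4$.
\end{corollary}

So the first remaining case of Bass' problem is $n=5$, $r(G)=2$. We treat it
under an assumption on a single one-parameter subgroup. Call a subgroup of
$\Aut\An$ \emph{homogeneous} if it is normalized by a one-dimensional torus of
${\rm GL}_n$. The weights of this torus may have any signs.

\begin{theorem}[{\rm Groups with a homogeneous subgroup}]\label{hom}
Let $n\geqslant3$ and let $G$ be a unipotent algebraic subgroup of $\Aut\An$
with $r(G)=2$. If $G$ contains a homogeneous closed one-dimensional subgroup,
then $k(\An)^G$ is ruled.
\end{theorem}

\begin{corollary}[{\rm $5$-dimensional affine space}]\label{five}
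Every unipotent algebraic subgroup of $\Aut\A^5$ containing a homogeneous
closed one-dimensional subgroup is rationally triangulable.
\end{corollary}

Finally, we consider a class of actions lying between the regular and the
rational ones. For this class the answer is complete.

\begin{definition}[{\rm Polynomial orbits}]
A unipotent algebraic subgroup $G$ of $\Cn$ has \emph{polynomial orbits} if,
for some dense open subset $U$ of $\An$, the map
$G\times\An\dashrightarrow\An$ is defined at all points of $G\times U$.
\end{definition}

\begin{theorem}[{\rm Fields of invariants}]\label{poly}
Let $K$ be a function field of transcendence degree $d$, and let
$r\geqslant1$. The following properties are equivalent:
\begin{enumerate}[\hskip 4.2mm\rm(i)]
\item $K\simeq k(\A^{d+r})^G$ for a unipotent algebraic subgroup $G$ of
${\mathcal C}_{d+r}$ with polynomial orbits;
\item the purely transcendental extension $K(t_1,\dots,t_{r-1})$ is rational.
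\end{enumerate}
If they hold, one can take $G\simeq(k^+)^r$ in {\rm(i)}.
\end{theorem}

Unipotent subgroups of $\Aut\An$ have polynomial orbits. For them Theorem
\ref{poly} lowers the bound $m\geqslant n+r(G)$ of \cite[Thm.\,5]{P17}.

\begin{corollary}[{\rm Stable range}]\label{stable}
Every nontrivial unipotent algebraic subgroup $G$ of $\Aut\An$ is rationally
triangulable in ${\mathcal C}_m$ for all $m\geqslant n+r(G)-1$.
\end{corollary}

\begin{corollary}[{\rm Nontriangulable groups with polynomial orbits}]
\label{neg}
The group ${\mathcal C}_6$ contains a rationally nontriangulable subgroup
$(k^+)^3$ with polynomial orbits. At least one of ${\mathcal C}_5$,
${\mathcal C}_6$ contains such a subgroup $(k^+)^2$.
\end{corollary}

Thus an affirmative solution of Bass' problem for $r(G)\geqslant2$ would have
to use more than polynomiality of the general orbit maps.

Theorems \ref{canc}--\ref{hom} and Corollaries \ref{one}, \ref{five} are
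proved in Section \ref{proofs}. Theorem \ref{poly} and Corollaries
\ref{stable}, \ref{neg} are proved in Section \ref{constr}.

\medskip

\noindent{\it Notation and conventions.} All field embeddings are over $k$.
The fixed field of a connected group acting on a function field is
algebraically closed in that field. If $H\subset\Aut\An$ is unipotent, then
$k(\An)^H$ is the field of fractions of $k[\An]^H$, and every factor of a
nonzero invariant polynomial is invariant; see \cite{PV94}. Toroidal
embeddings are without self-intersection, and $S_\sigma$ denotes the stratum
corresponding to a cone $\sigma$. The relative interior of $\sigma$ is
$\sigma^\circ$. We identify the rays of the cone complex with the components
of the boundary.

\section{Proofs of Theorems \ref{canc}--\ref{hom} and Corollaries \ref{one},
\ref{five}}\label{proofs}

Let ${\rm Burn}(k)$ be the free abelian group on the birational classes $[Z]$
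of irreducible varieties. We also write $[k(Z)]$ for $[Z]$, and the class of a
disjoint union is the sum of the classes.

Let $L$ be a function field and let $f\in L\setminus k$. Choose a smooth
projective model $W$ of $L$ such that $f\colon W\to\PP^1$ is a morphism and
$f^{-1}(\infty)$ is a simple normal crossing divisor, with components $E_i$,
$i\in I$. Put
\begin{equation}\label{rho}
\rho(L,f):=\sum_{\varnothing\neq J\subseteq I}(-1)^{|J|-1}
\Big[\Big(\bigcap_{i\in J}E_i\Big)\times\A^{|J|-1}\Big]\in{\rm Burn}(k).
\end{equation}
By the theorem of Kontsevich and Tschinkel \cite[Sect.\,3]{KT19}, applied over
$k((1/f))$, this element does not depend on the choice of $W$.

We need to compute it on toroidal models. The following lemma is a variant of
the toroidal formula of Nicaise and Ottem \cite{NO21} and is proved by the
same kind of Euler characteristic count.

\begin{lemma}\label{tor}
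Let $(V,D)$ be a projective toroidal model of $L$ such that
$f\colon V\to\PP^1$ is a morphism and $f^{-1}(\infty)\subseteq D$. Call a cone
\emph{polar} if it is nonzero and $f$ has a pole along each of its rays. Then
\begin{equation}\label{torf}
\rho(L,f)=\sum_{\sigma\ {\rm polar}}(-1)^{\dim\sigma-1}
[S_\sigma\times\A^{\dim\sigma-1}].
\end{equation}
\end{lemma}

\begin{proof}
A regular projective subdivision of the cone complex gives a model $W$ as
above, and for $W$ the formulas \eqref{rho} and \eqref{torf} coincide. If
$\gamma$ is a cone of the subdivision and
$\gamma^\circ\subseteq\sigma^\circ$, then $S_\gamma$ is birational to
$S_\sigma\times\A^{\dim\sigma-\dim\gamma}$. Put
$\varepsilon(\gamma)=(-1)^{\dim\gamma-1}$ if $\gamma$ is polar, and
$\varepsilon(\gamma)=0$ otherwise. It suffices to show that
\begin{equation}\label{eps}
\sum_{\gamma^\circ\subseteq\sigma^\circ}\varepsilon(\gamma)
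=\varepsilon(\sigma).
\end{equation}

The effective Cartier divisor $f^*(\infty)$ defines a nonnegative linear
function $\varphi$ on $\sigma$. A nonzero subcone is polar exactly when
$\varphi$ is positive on all its rays. Choose a linear function $\ell$ that is
positive on $\sigma\setminus\{0\}$. For large $N$ consider
\[
P_\gamma:=\gamma^\circ\cap\{\varphi=1,\ \ell\leqslant N\}.
\]
If $\gamma$ is polar, this is an open cell of dimension $\dim\gamma-1$.
Otherwise it is empty or is the disjoint union of two open cells of
consecutive dimensions. Hence its Euler characteristic with compact supports
is $\varepsilon(\gamma)$. The same holds for $P_\sigma$, which is the disjoint
union of the sets $P_\gamma$. This proves \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{canc}}]
We shall prove that
\begin{equation}\label{key}
\rho(K(t),f)=[K]\quad\text{for every }f\in K[t]\setminus K.
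\end{equation}
For a common element $f$ as in the theorem, this gives $[K]=[K']$.

\smallskip

1. \emph{Choice of a model.} Let $X_0$ be a projective model of $K$ and let
$V_0$ be the closure of the graph of
$f\colon X_0\times\PP^1\dashrightarrow\PP^1$. By \cite[Thm.\,2.1 and
Prop.\,4.4]{AK00} there are projective birational modifications $V\to V_0$,
$X\to X_0$ and a toroidal morphism
\[
\pi\colon(V,D)\to(X,B)
\]
lifting $V_0\to X_0$, with the following properties:
\begin{enumerate}[\hskip 4.2mm\rm ---]
\item $X$ is smooth and $B$ has simple normal crossings;
\item $D$ contains the zeros and poles of $f$;
\item every cone of $V$ is mapped onto a cone of $X$; in particular, all
fibers of $\pi$ are curves.
\end{enumerate}
A projective subdivision without new rays preserves these properties. So we
assume that all cones of $V$ are simplicial. The components of $D$ are then
$\mathbf Q$-Cartier.

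Each component of $D$ either dominates $X$, and is then called
\emph{horizontal}, or dominates a component of $B$. The generic fiber of $\pi$
is $\PP^1_K$. Since $f$ is a nonconstant polynomial in $t$, it has exactly one
horizontal polar divisor $D_\infty$, namely the closure of $t=\infty$.

\smallskip

2. \emph{The fibers.} Fix a cone $\tau$ of $X$. The set $\pi^{-1}(S_\tau)$ is
the union of the strata $S_\sigma$ such that $\sigma$ is mapped onto $\tau$.
Each of them dominates $S_\tau$. Comparing dimensions, we see that they are of
three kinds.
\begin{enumerate}[\hskip 4.2mm\rm(a)]
\item $\dim\sigma=\dim\tau$, and $\sigma$ has exactly one ray over each ray
of~$\tau$.
\item $\dim\sigma=\dim\tau+1$, and two rays of $\sigma$ lie over the same ray
of~$\tau$.
\item $\dim\sigma=\dim\tau+1$, and one ray of $\sigma$ is horizontal.
\end{enumerate}
The strata of kind (a) have relative dimension one over $S_\tau$; the others
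are quasi-finite over it. A cone of kind (b) has exactly two faces of kind
(a), and a cone of kind (c) has exactly one. In particular, the birational
morphism $D_\infty\to X$ is finite, and so it is an isomorphism.

Let $F$ be the reduced fiber of $\pi$ over the geometric generic point of
$S_\tau$. The closures of strata are normal. Therefore the closure of a
stratum of kind (a) cuts out in $F$ a disjoint union of smooth components. The
points of $F$ in the strata of kind (b) lie on exactly two components; we call
them \emph{nodes}. Every other point lies on one component. We call the points
in the strata of kind (c) \emph{marked}, and the unique point of
$F\cap D_\infty$ the \emph{root}.

The curve $F$ is connected by Zariski's theorem. The variety $V$ has rational
singularities and is birational over $X$ to $X\times\PP^1$. Hence
$R^1\pi_*{\mathcal O}_V=0$. As all fibers are curves, this implies
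$H^1(F,{\mathcal O}_F)=0$. Thus $F$ is a tree of smooth rational curves.

For a component $C$ of $F$, let $p(C)$ be the root if it lies on $C$.
Otherwise let $p(C)$ be the node of $C$ that leads towards the root. The map
$C\mapsto p(C)$ is a bijection from the set of components onto the set
consisting of the nodes and the root. It commutes with the action of the
absolute Galois group of $k(S_\tau)$.

Passing to Galois orbits and letting $\tau$ vary, we obtain a bijection
$\sigma\mapsto\sigma^+$ from the set of cones of kind (a) onto the set of
cones that are of kind (b) or contain the ray $D_\infty$. Here $\sigma$ is a
facet of $\sigma^+$. The field of definition of $C$ is that of $p(C)$, and
over this field $C$ is a curve of genus zero with a rational point.
Consequently
\begin{equation}\label{pair}
[S_\sigma]=[S_{\sigma^+}\times\A^1].
\end{equation}
The zero cone is of kind (a), over $\tau=0$, and $0^+$ is the ray $D_\infty$.

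\smallskip

3. \emph{Monotonicity.} If a component $E$ of $D$ lies over a component $B_i$
of $B$, let $m(E)>0$ be its multiplicity in $\pi^*B_i$, and put
\[
\nu(E):=\ord_E(f)/m(E).
\]
Let $B_1,\dots,B_s$ be the rays of $\tau$ and let $C$ be a component of $F$.
The components of $D$ containing $C$ are $E_1,\dots,E_s$, with $E_i$ over
$B_i$. The $\mathbf Q$-divisor
\[
\Delta_C:={\rm div}(f)-\sum_{i=1}^s\nu(E_i)\,\pi^*B_i
\]
is supported in $D$, involves none of the $E_i$, and has degree zero on $C$.

Through each node or marked point $p$ of $C$ passes exactly one further
component $E_p$ of $D$. There are no other intersections of $C$ with the
support of $\Delta_C$. The coefficient of $E_p$ in $\Delta_C$ is
\begin{equation}\label{e}
e(C,p)=
\begin{cases}
m(E_p)\bigl(\nu(E_p)-\nu(E_i)\bigr)&\text{if $E_p$ lies over $B_i$},\\
\ord_{E_p}(f)&\text{if $E_p$ is horizontal}.
\end{cases}
\end{equation}
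We therefore have
\begin{equation}\label{bal}
\sum_p e(C,p)\,(E_p\cdot C)_p=0,
\end{equation}
where all the local intersection numbers are positive.

We claim that
\begin{equation}\label{mono}
e(C,p(C))\leqslant0\quad\text{for every }C.
\end{equation}
Argue by descending induction on the distance from $C$ to the root, and
consider a term of \eqref{bal} with $p\neq p(C)$. If $p$ is marked, then
$E_p\neq D_\infty$, so $e(C,p)\geqslant0$. If $p$ is a node, then $p=p(C')$
for a component $C'$ farther from the root, and $e(C',p)\leqslant0$ by
induction. Passing from $C'$ to $C$ interchanges the two divisors in the first
line of \eqref{e}, so again $e(C,p)\geqslant0$. Now \eqref{mono} follows from
\eqref{bal}.

\smallskip

4. \emph{Cancellation.} Let $\sigma\neq0$ be a cone of kind (a). If $\sigma^+$
is polar, so is its face $\sigma$. Conversely, let $\sigma$ be polar and let
$E$ be the additional ray of $\sigma^+$. Then either $E=D_\infty$, or
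\eqref{e} and \eqref{mono} give $\nu(E)\leqslant\nu(E_i)<0$ for a ray $E_i$ of
$\sigma$. So $\sigma^+$ is polar.

By \eqref{pair}, the terms of \eqref{torf} corresponding to such $\sigma$ and
$\sigma^+$ cancel. The cones of kind (c) that do not contain $D_\infty$ are
not polar. The only remaining term is that of the ray $0^+=D_\infty$, and it
equals $[K]$. This proves \eqref{key} and the theorem.
\end{proof}

To apply Theorem \ref{canc} to group actions we use the following lemma.

\begin{lemma}\label{rul}
Let $G\subset\Aut\An$ be a connected solvable affine algebraic group and let
$H$ be its closed unipotent subgroup with $r(H)=r(G)-1$. Put
\begin{equation}\label{ALK}
A:=k[\An]^H,\qquad L:=k(\An)^H,\qquad K:=k(\An)^G.
\end{equation}
Then $L=K(t)$ for an element $t$ such that $A$ meets $K[t]\setminus K$. If $G$
is unipotent, one can take $t$ with $A\subseteq K[t]$.
\end{lemma}

\begin{proof}
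There is a chain of closed connected subgroups from $H$ to $G$, passing
through the unipotent radical of $G$, in which each term is normal of
codimension one in the next. The fixed fields are algebraically closed in
$k(\An)$. So they change exactly once along the chain, from $L$ to $K$. Hence
a group $Q$, isomorphic to $k^+$ or $k^\times$, acts regularly on
$A=k[\An]\cap L$, with $L^Q=K$. Recall that $L$ is the field of fractions
of~$A$.

Let $Q\simeq k^+$, as is the case for unipotent $G$. The action is given by a
nonzero locally nilpotent derivation $\delta$ of $A$. Take $s\in A$ with
$\delta s\neq0=\delta^2s$, and put $t=s/\delta s$. Then $\delta t=1$, and
Taylor's formula gives $A\subseteq K[t]$. Hence $L=K(t)$ and
$A\not\subseteq K$.

Let $Q\simeq k^\times$. Then $A$ has a nontrivial $\mathbf Z$-grading. Take a
quotient $t$ of homogeneous elements whose degree generates the group of all
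such degrees. Every homogeneous element of $A$ has the form $at^e$ with
$a\in K$, so $L=K(t)$. For some nonzero such element $e\neq0$. Replacing $t$
by $t^{-1}$ if necessary, we obtain $e>0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{step}}]
Use the notation \eqref{ALK}. By Popov's criterion we must show that $K$ is
rational.

(i) We may assume that $H\subset\Jn$. Put $E_i=k(x_1,\dots,x_i)$. Miyata's
lemma \cite{Mi71} says the following: if a group $H$ acts on a polynomial ring
$E[x]$ and preserves the field $E$, then there is a polynomial $y$, possibly
constant, such that $E[x]^H=E^H[y]$ and $E(x)^H=E^H(y)$. Thus there are
elements $y_i$ with
\[
E_{i-1}[x_i]^H=E_{i-1}^H[y_i],\qquad E_i^H=E_{i-1}^H(y_i).
\]
Let $I$ be the set of all $i$ for which $y_i$ has positive degree in $x_i$.
The elements $y_i$, $i\in I$, are algebraically independent and generate $L$.
If $r(H)=r(G)$, then $K=L$ and we are done.

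Otherwise take $t$ and $f\in A\cap(K[t]\setminus K)$ from Lemma \ref{rul}. Let
$x_j$ be the last variable occurring in $f$. Then $j\in I$, and $f$ is a
nonconstant polynomial in $y_j$ over $E_{j-1}^H$. For the rational field
$K'=k(y_i\mid i\in I,\ i\neq j)$ we have $L=K'(y_j)$ and
$f\in K'[y_j]\setminus K'$. Theorem \ref{canc} yields $K\simeq K'$.

(ii) Let $L=k(y_1,\dots,y_m)$, where the $y_i\in A$ are algebraically
independent. Again we may assume that $r(H)=r(G)-1$. By Lemma \ref{rul},
$L=K(t)$ with all $y_i\in K[t]$. Some $y_j$ does not lie in $K$. Apply Theorem
\ref{canc} to the common polynomial $y_j$ and the field
$K'=k(y_i\mid i\neq j)$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{one}}]
If $r(G)\leqslant1$, apply Theorem \ref{step}(i) to the trivial subgroup. If
$n\leqslant4$ and $r(G)\geqslant2$, then $k(\An)^G$ is rational by the
theorems of L\"uroth and Castelnuovo.
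\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{hom}}]
Let $H\subset G$ be the given subgroup, normalized by the one-dimensional
torus $T$. Then $r(H)=1$. Use the notation \eqref{ALK}, and write $L=K(t)$
with $A\subseteq K[t]$ by Lemma \ref{rul}. We may assume that $T$ is diagonal.
It defines a nontrivial $\mathbf Z$-grading of $k[\An]$, for which $A$ is a
graded subalgebra. We call $T$-semi-invariant rational functions homogeneous.

\smallskip

1. Suppose first that $T$ acts trivially on $A$. Then $L\subseteq k(\An)^T$.
Both fields have transcendence degree $n-1$, so they coincide, and
$A=k[\An]^T$. This algebra is spanned by monomials and contains the factors of
its nonzero elements. So it is generated by some of the $x_i$, and $K$ is
rational by Theorem \ref{step}(ii). Since $\trdeg_kK=n-2\geqslant1$, the field
$K$ is ruled.

\smallskip

2. From now on let $T$ act nontrivially on $A$. Put $L_0=L^T$. Then
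$L=L_0(\lambda)$, where $\lambda\in L$ is homogeneous of the least positive
degree. The homogeneous elements of $A$ of nonzero degree generate the field
$L$, because an element of degree zero is a quotient of two of them. So one of
them lies in $K[t]\setminus K$. It is a nonconstant monomial in $\lambda$ or
in $\lambda^{-1}$ over $L_0$. Theorem \ref{canc} gives
\[
K\simeq L_0.
\]

\smallskip

3. It remains to show that $L_0$ is ruled. As in \cite{DF94}, the conclusion
concerns the field of invariants of a one-parameter family of curves, and we
obtain it from the point at infinity of the general curve.

The derivation $\delta$ defining $H$ is homogeneous. Choose a homogeneous
polynomial $s$ with $\delta s\neq0=\delta^2s$. Then $k[\An]\subset L[s]$ and
$k(\An)=L_0(\lambda,s)$. Hence
\begin{equation}\label{tau}
k(\An)^T=L_0(\theta),\qquad k[\An]^T\subset L_0[\theta],\qquad
\theta:=s^a\lambda^b,
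\end{equation}
where $a>0$ and $b$ are the coprime integers for which $\theta$ has degree
zero. Let $v$ be the valuation of $L_0(\theta)$ that is trivial on $L_0$ and
has $v(\theta)=-1$. It is divisorial, with residue field $L_0$.

Let $P$ be a smooth projective toric compactification of $(k^\times)^n/T$.
Its function field is $k(\An)^T$. By Abhyankar's theorem \cite{Ab56}, a
divisorial valuation whose center on a smooth variety has codimension at least
two has a ruled residue field. If the center of $v$ on $P$ is a toric boundary
divisor, then $L_0$ is rational. So we may assume that the center is a divisor
meeting the torus. Then $v$ is a positive multiple of the restriction of
$\ord_g$ for an irreducible homogeneous polynomial $g$.

Since $\ord_g\theta<0$ and $\ord_gs\geqslant0$, we have
$\ord_g\lambda\neq0$. Thus $g$ divides a nonzero element of $A$, whence
$g\in A$. Let $h\in A$ be an irreducible homogeneous polynomial not
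proportional to $g$. The element $g^{\deg h}h^{-\deg g}$ lies in $L_0$, on
which $v$ is trivial. Hence $\deg h=0$. Also $\deg g\neq0$, because
$g\notin L_0$.

It follows that every homogeneous element of $A$ is a power of $g$ times an
element of $A^T$, and that $L_0$ is the field of fractions of $A^T$. On the
other hand, $v$ is nonnegative on $k[\An]^T$, so $k[\An]^T\subset L_0$ by
\eqref{tau}. Therefore $L_0$ is the field of fractions of $k[\An]^T$. Being
generated by monomials, it is rational. In every case $L_0$ is ruled.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{five}}]
The case $r(G)=1$ is covered by Corollary \ref{one}, and the case
$r(G)\geqslant3$ by the theorems of L\"uroth and Castelnuovo. If $r(G)=2$,
Theorem \ref{hom} gives $k(\A^5)^G=K_1(z)$, where $K_1$ has transcendence
degree two. The field $K_1$ is unirational, hence rational by Castelnuovo's
theorem. It remains to apply Popov's criterion.
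\end{proof}

\section{Construction of groups with polynomial orbits}\label{constr}

Let $K$ be a function field of transcendence degree $d$, and let
$t_1,\dots,t_r$ be algebraically independent over $K$. Put $n=d+r$, and
suppose that
\[
K(t_1,\dots,t_{r-1})=k(z_1,\dots,z_{n-1}).
\]
Bring the generators to a common denominator:
\[
z_i=p_i/q,\qquad p_i,\,q\in K[t_1,\dots,t_{r-1}].
\]
The last variable can absorb this denominator. Namely, put
\begin{equation}\label{coord}
x_i:=t_rp_i\quad\text{for }i<n,\qquad x_n:=t_rq.
\end{equation}
The field $k(x_1,\dots,x_n)$ contains all the $z_i$. Hence it contains $q$,
and therefore $t_r$. So \eqref{coord} identifies $K(t_1,\dots,t_r)$ with
$k(\An)$.

Let $G=(k^+)^r$ act on this field trivially on $K$ and by translations on
$t_1,\dots,t_r$. Then $G$ is an algebraic subgroup of $\Cn$ with
$k(\An)^G=K$. Since $x_i\in K[t_1,\dots,t_r]$, the transform of $x_i$ by
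$a\in G$ is a polynomial in the coordinates of $a$ with coefficients in
$k(\An)$. These finitely many coefficients are regular on a dense open subset
of $\An$. Thus $G$ has polynomial orbits.

\begin{proof}[Proof of Theorem {\rm\ref{poly}}]
The construction proves (ii)$\Rightarrow$(i) and the last assertion.

(i)$\Rightarrow$(ii) Put $n=d+r$ and identify $K$ with $k(\An)^G$. Regularize
the action by Weil's theorem \cite{We55}. By \cite[Thm.\,3]{P16}, a regular
action of a connected solvable affine group has a dense invariant open subset
of the form $O\times Z$, where the orbits are the fibers over $Z$, and $O$ is
the product of a torus and an affine space. Orbits of a unipotent group carry
no nonconstant invertible functions. So here $O=\A^r$, and
\[
k(\An)=K(t_1,\dots,t_r),\qquad K=k(Z),
\]
where the $t_j$ are the coordinates on $O$.

For a general point $a$, the function $g\mapsto x_i(g\cdot a)$ is regular on
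$G$. The map from $G$ onto an orbit is smooth and surjective. So the
restriction of $x_i$ to a general fiber of $O\times Z\to Z$ is regular. This
means that
\[
x_i\in K[t_1,\dots,t_r]\quad\text{for every }i.
\]
Not all the $x_i$ lie in $K$. After renumbering, $x_n$ has positive degree in
$t_r$. Then $x_n$ is a common nonconstant polynomial for the two presentations
\[
k(\An)=K(t_1,\dots,t_{r-1})(t_r)=k(x_1,\dots,x_{n-1})(x_n).
\]
By Theorem \ref{canc}, the field $K(t_1,\dots,t_{r-1})$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{stable}}]
We have $k(\A^m)^G=k(\An)^G(x_{n+1},\dots,x_m)$. By Theorem \ref{poly} this
field is rational for $m-n\geqslant r(G)-1$. Apply Popov's criterion.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{neg}}]
By \cite{SB04} there is a nonrational function field $K$ of transcendence
degree three such that $K(t_1,t_2)$ is rational. Theorem \ref{poly} with $r=3$
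and Popov's criterion give the first assertion. If $K(t_1)$ is rational, apply
Theorem \ref{poly} with $r=2$ to $K$. If it is not, apply the theorem with
$r=2$ to $K(t_1)$.
\end{proof}

\end{document}
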